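\documentclass[10pt,final]{IEEEtran}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Two-Way Erasure Decoding of Convolutional Codes:\\
An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tom\'as, Rosenthal and Smarandache showed that maximum distance profile
(MDP) convolutional codes correct erasures at the optimal rate in a
sliding window. They also showed that for all parameters $(n,k,\delta)$
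there are reverse-MDP codes, which do so in both directions of time.
This paper gives a short, self-contained proof of both statements.

The existence proof is new. The encoder applies the matrix with entries
$\alpha^{(ka-nc)^2}$ to a single shift register. The rearrangement
inequality shows that the required minors are nonzero, and time reversal
turns the matrix through a half turn. No algebraic geometry, realization
theory or divisibility condition on $\delta$ is needed, and the codes
are explicit and observable.
\end{abstract}

\section{Introduction}

A data stream with a deadline cannot wait for lost packets to be sent
again. A convolutional code lets the receiver rebuild them from a window
that moves along the stream. The main result of Tom\'as, Rosenthal and
Smarandache~\cite{TRS} is that this can be done at the optimal rate,
forward and backward, for every choice of parameters. The result has two
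parts.

The first part concerns decoding. A sequence can be recovered if every
window of $j+1$ blocks contains fewer than $d_j^c$ erasures, where
$d_j^c$ is the $j$-th column distance \cite[Theorem~III.1]{TRS}. MDP
codes therefore tolerate a fraction $(n-k)/n$ of erasures in a sliding
window, and reverse-MDP codes tolerate it in either direction
\cite[Corollary~III.2, Theorem~IV.5]{TRS}. The second part says that
$(n,k,\delta)$ reverse-MDP codes exist over sufficiently large fields
\cite[Theorem~IV.6]{TRS}.

We prove both parts from the definitions. The first needs only the
subtraction of two candidate messages. That idea is standard, and we
claim no novelty for it. It appears for packet erasures in~\cite{BKTA},
and it underlies the generator-matrix decoder of Lieb, Pinto and
Vela~\cite{LPV}. We apply it directly, without the rank criteria through
which \cite{TRS} and \cite{LPV} pass.

The difficulty lies in the second part, and so does our contribution.
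The proof in~\cite{TRS} intersects Zariski open subsets of a variety of
codes. To know that they are nonempty it relies on the existence theorem
for MDP codes~\cite{HRS}, which uses state-space realizations.
Lieb~\cite{Lieb} later gave constructions for the case
$(n-k)\mid\delta$. We write down one matrix for all parameters and prove
one property of its minors. The column distances, the observability and
the degree of the code and of its reverse all follow from that property.

The idea of isolating an extreme term in a determinant comes from
Almeida, Napp and Pinto~\cite{ANP13,ANP16}. The closest construction is
that of Alfarano, Napp, Neri and Requena~\cite{ANNR}, who obtain MDP
codes from Vandermonde matrices weighted with quadratically growing
exponents.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:forward}
treats forward decoding. Section~\ref{sec:backward} treats backward
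decoding and states the existence theorem, which is proved in
Section~\ref{sec:construction}. Section~\ref{sec:comparison} compares
the argument with earlier ones.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\F$ is a finite field, $1\le k<n$ and $\delta\ge0$. Vectors
are columns, and
\[
 L=\left\lfloor\frac{\delta}{k}\right\rfloor+
   \left\lfloor\frac{\delta}{n-k}\right\rfloor,\qquad T=L+1.
\]

\subsection{Erasure channel}

The sender transmits blocks $\bv_0,\dots,\bv_l\in\F^n$. Each symbol is
either delivered unchanged or marked as erased. As in~\cite{TRS}, the
blocks $\bv_t$ with $t<0$ or $t>l$ are known to be zero.

\subsection{Convolutional codes}

A \textbf{convolutional code} of rate $k/n$ is a module
$\C=G(z)\F[z]^k$, where $G(z)=\sum_eG_ez^e$ is an $n\times k$ polynomial
matrix of rank $k$. The message $\bu(z)=\sum_t\bu_tz^t$ is encoded as
$\bv(z)=G(z)\bu(z)=\sum_t\bv_tz^t$. The \textbf{degree} of $\C$ is the
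largest degree of a $k\times k$ minor of $G(z)$. If it equals $\delta$,
then $\C$ is an $(n,k,\delta)$ code.

Let $g_0,\dots,g_{k-1}$ be the columns of $G(z)$, let
$\delta_0,\dots,\delta_{k-1}$ be their degrees, and let $G_\infty$ be
the matrix of their leading coefficients. The matrix $G(z)$ is
\textbf{minimal} if $G_\infty$ has rank $k$. The code then has degree
$\sum_b\delta_b$, because the top coefficients of the $k\times k$ minors
are the minors of $G_\infty$. Every code has a minimal generator matrix.

The code is \textbf{observable} if $G(z)$ has a polynomial left inverse.
This is a standing assumption in~\cite{TRS}. Setting $z=0$ shows that it
forces $G_0$ to have rank $k$.

The \textbf{$j$-th column distance} $d_j^c$ is the least number of
nonzero symbols in $\bv_0,\dots,\bv_j$ among codewords with
$\bv_0\ne0$. If $G_0$ has rank $k$, then~\cite{GRS}
\begin{equation}\label{eq:bound}
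 d_j^c\le(j+1)(n-k)+1 .
\end{equation}
Indeed, pick $k$ coordinates on which $G_0$ is invertible. We can choose
$\bu_0,\dots,\bu_j$ in turn so that, on these coordinates, $\bv_0$ is a
unit vector and $\bv_1,\dots,\bv_j$ vanish. An $(n,k,\delta)$ code is
\textbf{MDP} if $d_L^c=T(n-k)+1$.

\section{Decoding from left to right}\label{sec:forward}

\begin{theorem}\label{thm:forward}
Let $G_0$ have rank $k$, as it does for every observable code, and let
$j\ge0$. If each window $\bv_t,\dots,\bv_{t+j}$ contains at most
$d_j^c-1$ erasures, then the whole transmitted sequence can be
recovered.
\end{theorem}

\begin{IEEEproof}
Once $\bu_0,\dots,\bu_{t-1}$ are known, we can subtract their
contribution and shift time by $t$. It therefore suffices to find
$\bu_0$. The surviving symbols of $\bv_0,\dots,\bv_j$ give a linear
system for $\bu_0,\dots,\bu_j$, which the true message satisfies. Let
$\be(z)$ be the difference of two solutions. In its first $j+1$ blocks
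the codeword $G(z)\be(z)$ is nonzero only at erased positions, of which
there are fewer than $d_j^c$. Its initial block $G_0\be_0$ must then be
zero, so $\be_0=0$. Thus every solution gives the true $\bu_0$.
\end{IEEEproof}

\begin{corollary}\label{cor:mdp}
Suppose in addition that the code is an $(n,k,\delta)$ MDP code. If each
window of $Tn$ symbols contains at most $T(n-k)$ erasures, then the
sequence can be recovered from left to right, in time polynomial in
$\delta$ per block.
\end{corollary}

\begin{IEEEproof}
Take $j=L$ and a minimal generator matrix, whose entries have degree at
most $\delta$. Each step solves at most $Tn$ linear equations in $Tk$
unknowns, and $T\le2\delta+1$.
\end{IEEEproof}

\begin{remark}
The fraction $(n-k)/n$ is optimal \cite[Corollary~VII.2]{TRS}. For a
minimal generator matrix and $l\ge\delta$, the codewords $z^eg_b$ of
degree at most $l$ span a space of dimension $(l+1)k-\delta$. If more
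than $(l+1)(n-k)+\delta$ of the $(l+1)n$ symbols are erased, some
nonzero word of this space vanishes at all surviving positions. Decoding
is then ambiguous. \hfill$\square$
\end{remark}

\section{Backward decoding and reverse-MDP codes}\label{sec:backward}

\begin{definition}[\cite{Hut,TRS}]
Let $G(z)$ be a minimal generator matrix of $\C$. The \textbf{reverse
code} $\overline\C$ is generated by the matrix $\overline G(z)$ with
columns $\overline g_b(z)=z^{\delta_b}g_b(1/z)$. The code $\C$ is
\textbf{reverse-MDP} if both $\C$ and $\overline\C$ are $(n,k,\delta)$
MDP codes.
\end{definition}

\begin{theorem}\label{thm:backward}
For a reverse-MDP code, the erasure patterns of Corollary~\ref{cor:mdp}
can also be corrected from right to left, in time polynomial in $\delta$
per block.
\end{theorem}

\begin{IEEEproof}
Write the transmitted word as $\bv(z)=\sum_bf_b(z)g_b(z)$, of degree at
most $l$. The columns of $G_\infty$ are independent, so leading terms
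cannot cancel and $\deg f_b\le l-\delta_b$. Hence the reversed word
\[
 z^l\bv(1/z)=\sum_bz^{l-\delta_b}f_b(1/z)\,\overline g_b(z)
\]
lies in $\overline\C$. Since $\overline G(0)=G_\infty$ has rank $k$,
Corollary~\ref{cor:mdp} applies to it.
\end{IEEEproof}

It remains to show that such codes exist. Put
\[
 D=(Tk+\delta)\,n^2(k+\delta)^2 .
\]

\begin{theorem}\label{thm:existence}
For all $1\le k<n$ and $\delta\ge0$, an observable $(n,k,\delta)$
reverse-MDP code exists over every finite field with at least $4^{Tn}D$
elements.

Moreover, if $\F=\F_p(\alpha)$ has degree at least $D$ over its prime
field, then equations \eqref{eq:encoder} and \eqref{eq:M} below define
such a code over $\F$.
\end{theorem}

\section{Construction of reverse-MDP codes}\label{sec:construction}

\subsection{The encoder}

We list the message symbols in one sequence, so that
$\bu_t=(u_{kt},\dots,u_{kt+k-1})^\top$, and set $u_j=0$ for $j<0$. Let
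$M$ be an $n\times(\delta+k)$ matrix with rows indexed by $0\le a<n$ and
columns $M_c$ indexed by $-\delta\le c<k$. The encoder applies $M$ to
the $\delta+k$ most recent symbols:
\begin{equation}\label{eq:encoder}
 \bv_t=M\,(u_{kt-\delta},\dots,u_{kt+k-1})^\top .
\end{equation}
This is the usual shift register, advanced $k$ places at a time. Its
generator matrix $G_M(z)$ has the columns
\begin{equation}\label{eq:columns}
 g_b(z)=M_b+M_{b-k}\,z+\dots+M_{b-k\delta_b}\,z^{\delta_b}
\end{equation}
for $0\le b<k$, where $\delta_b=\lfloor(b+\delta)/k\rfloor$. Each of the
$\delta+k$ columns of $M$ occurs exactly once in \eqref{eq:columns}, so
$\sum_b\delta_b=\delta$.

Let $A_M$ be the matrix that describes $T$ consecutive steps of the
encoder. Its rows are indexed by $0\le i<Tn$ and its columns by
$-\delta\le j<Tk$. It has the entry $M_{a,c}$ in position
\[
 (i,j)=(nt+a,\;kt+c),\qquad 0\le t<T,
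\]
and zeros elsewhere. We call these positions the \textbf{band}. Thus
\textbf{block} $t$, which consists of the rows $nt,\dots,nt+n-1$, meets
the band in the columns
\begin{equation}\label{eq:band}
 kt-\delta\le j<k(t+1).
\end{equation}

The next definition adapts the superregularity of~\cite{GRS} to this
band. The rows and columns of a submatrix are always taken in increasing
order.

\begin{definition}
The matrix $M$ is \textbf{band-regular} if every square submatrix of
$A_M$ whose diagonal lies in the band is nonsingular.
\end{definition}

\subsection{Construction of band-regular matrices}

\begin{lemma}\label{lem:regular}
The matrix with entries
\begin{equation}\label{eq:M}
 M_{a,c}=\alpha^{(ka-nc)^2}
\end{equation}
is band-regular for some $\alpha\in\F$ if $|\F|\ge4^{Tn}D$. It is also
band-regular for every $\alpha$ of degree at least $D$ over the prime
field.
\end{lemma}

\begin{IEEEproof}
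First treat $\alpha$ as an indeterminate. Since
$k(nt+a)-n(kt+c)=ka-nc$, the entry of $A_M$ at a band position $(i,j)$
is $\alpha^{(ki-nj)^2}$.

Take rows $i_1<\dots<i_m$ and columns $j_1<\dots<j_m$ with diagonal in
the band. In the determinant, a permutation $\pi$ contributes either
zero or $\pm\alpha^{E(\pi)}$, where
\[
 E(\pi)=\sum_r\bigl(k^2i_r^2+n^2j_r^2\bigr)
        -2kn\sum_ri_r\,j_{\pi(r)} .
\]
The identity is the unique minimizer of $E$. Indeed, if $r<r'$ and
$\pi(r)>\pi(r')$, then exchanging these two values increases the last
sum by $(i_{r'}-i_r)(j_{\pi(r)}-j_{\pi(r')})>0$. The identity does
contribute, because the diagonal lies in the band. So the determinant is
a polynomial in $\alpha$ with lowest coefficient $1$, and it is nonzero
in every characteristic.

These polynomials have coefficients in the prime field. Their degrees
are less than $D$, since $m\le Tk+\delta$ and $|ka-nc|<n(k+\delta)$.
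There are at most $4^{Tn}$ of them, since $A_M$ has $Tn$ rows and
$Tk+\delta\le Tn$ columns. Under either hypothesis we obtain an $\alpha$
that is a root of none of them.
\end{IEEEproof}

\subsection{From band-regular matrices to codes}

\begin{proposition}\label{prop:code}
Let $M$ be band-regular. Then
\begin{enumerate}
\item[(a)] $G_M(z)$ has a polynomial left inverse;
\item[(b)] the code it generates has $d_L^c=T(n-k)+1$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Both parts use the same observation. Choose some rows from the first $s$
blocks of $A_M$, and let $N_t$ be the number chosen before block $t$.
Suppose that an integer $h$ satisfies
\begin{equation}\label{eq:count}
 kt-\delta\le h+N_t\le kt\qquad(0\le t\le s).
\end{equation}
Then the chosen rows and the columns $h,\dots,h+N_s-1$ form a
nonsingular matrix. Indeed, the rows from block $t$ meet its diagonal in
the columns $h+N_t\le j<h+N_{t+1}$, and these satisfy \eqref{eq:band}.

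(a) Since $\delta\le T(n-k)$, we can choose $Tk+\delta$ rows with at
least $k$ in each of the $T$ blocks. Then $kt\le N_t\le kt+\delta$,
which is \eqref{eq:count} for $s=T$ and $h=-\delta$. Hence $A_M$ has
full column rank.

For every $t\in\mathbb Z$, the matrix $A_M$ maps the symbols
$u_{kt-\delta},\dots,u_{k(t+T)-1}$ to $\bv_t,\dots,\bv_{t+L}$. The last
$k$ rows of a left inverse of $A_M$ therefore give constant matrices
$P_0,\dots,P_L$ with $\bu_{t+L}=\sum_eP_e\bv_{t+L-e}$, for all $t$ and
all messages. This says that $\bigl(\sum_eP_ez^e\bigr)G_M(z)=I_k$.

(b) By (a) and \eqref{eq:bound}, it suffices to show that a codeword
with at least $Tk$ zeros in $\bv_0,\dots,\bv_L$ has $\bv_0=0$. Let
$s\ge1$ be least such that $\bv_0,\dots,\bv_{s-1}$ contain at least $ks$
zeros, so that $s\le T$. Choose the rows of $ks$ of these zeros.

The minimality of $s$ gives $N_t\le kt$ for $0\le t\le s$. We also have
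$N_t\ge0$ and $N_t\ge ks-n(s-t)$, because a block has only $n$ rows.
Hence
\[
 0\le kt-N_t\le\min\{kt,\;(n-k)(s-t)\}.
\]
Since $t+(s-t)\le L+1$, either $t\le\lfloor\delta/k\rfloor$ or
$s-t\le\lfloor\delta/(n-k)\rfloor$. The minimum is therefore at most
$\delta$, and \eqref{eq:count} holds with $h=0$.

The chosen rows involve no $u_j$ with $j\ge ks$, and $u_j=0$ for $j<0$.
So the resulting nonsingular matrix annihilates
$(u_0,\dots,u_{ks-1})^\top$. Thus $\bu_0=0$, and so $\bv_0=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:existence}]
Take $M$ from Lemma~\ref{lem:regular}. Let $M'$ be $M$ turned through a
half turn, that is, with the order of both its rows and its columns
reversed. Then $A_{M'}$ is $A_M$ turned through a half turn. This
operation preserves the band, takes diagonals of submatrices to
diagonals, and preserves nonsingularity. Hence $M'$ is band-regular as
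well.

By \eqref{eq:columns}, the columns of $G=G_M$ are obtained by sorting
the columns of $M$ into residue classes modulo $k$ and reading each
class from right to left. Reading each class from left to right gives
instead the matrix $\overline G$ with columns $z^{\delta_b}g_b(1/z)$.
So $\overline G$ is $G_{M'}$, up to the order of rows and columns.

By Proposition~\ref{prop:code}, both $G$ and $\overline G$ have
polynomial left inverses and generate codes with $d_L^c=T(n-k)+1$. In
particular, $G(0)$ and $\overline G(0)$ have rank $k$. The constant term
of either matrix consists of the coefficients of $z^{\delta_b}$ in the
columns of the other. Both matrices are therefore minimal, with column
degrees $\delta_b$, and both codes have degree $\sum_b\delta_b=\delta$.
Thus $G$ generates an observable $(n,k,\delta)$ MDP code whose reverse
code is also an $(n,k,\delta)$ MDP code.
\end{IEEEproof}

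\begin{example}
For $(n,k,\delta)=(3,2,1)$ we have $T=2$ and
\[
 A_M=\begin{bmatrix}
 \alpha^{9}&1&\alpha^{9}&0&0\\
 \alpha^{25}&\alpha^{4}&\alpha&0&0\\
 \alpha^{49}&\alpha^{16}&\alpha&0&0\\
 0&0&\alpha^{9}&1&\alpha^{9}\\
 0&0&\alpha^{25}&\alpha^{4}&\alpha\\
 0&0&\alpha^{49}&\alpha^{16}&\alpha
 \end{bmatrix}.
\]
The upper left $3\times3$ block is $M=[\,M_{-1}\ M_0\ M_1\,]$. For
$\alpha$ as in Lemma~\ref{lem:regular}, the reverse-MDP code and its
reverse are generated by $[\,M_0\ \ M_1+M_{-1}z\,]$ and
$[\,M_0\ \ M_{-1}+M_1z\,]$. \hfill$\square$
\end{example}

\section{Comparison with earlier proofs}\label{sec:comparison}

An existence proof must show that certain minors are nonzero, that the
code is observable and has the prescribed degree, and that the reverse
code behaves in the same way.

\emph{Minors.} The difficulty is that the same coefficient occurs many
times in a sliding matrix, so the terms of a minor might cancel. The
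constructions in \cite{GRS,Lieb} prevent this by the total positivity of
binomial matrices. Those in \cite{ANP13,ANP16,Lieb} use exponents that
double from one entry to the next. In \cite{ANNR}, a series of lemmas
identifies the lowest coefficient of a minor as a product of smaller
determinants. With the exponent $(ki-nj)^2$, a single exchange of two
indices suffices. This exponent is invariant under the time shift
$(i,j)\mapsto(i+n,j+k)$, and it is the one occurring in the Gaussian
kernel of classical total positivity~\cite{Karlin}. The choice of $s$ in
Proposition~\ref{prop:code}(b) is the usual step from minors to column
distances; compare \cite[Theorem~2.4]{GRS}.

\emph{Observability and degree.} Alfarano and Lieb~\cite{AL} derive
observability from the MDP minor criterion when $k$ or $n-k$ divides
$\delta$, and under further assumptions otherwise. Band-regularity gives
observability for all $\delta$ through one choice of rows. The degree is
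then read off from the reverse encoder.

\emph{Reversal.} The explicit reverse-MDP codes in \cite{TRS,Lieb} come
with divisibility assumptions, under which time reversal simply reverses
a list of coefficient matrices. The column degrees of our encoder are
the balanced ones also used in \cite{ANNR}, and they need not all be
equal. In the form \eqref{eq:encoder}, reversal is nevertheless a half
turn of $M$, so no second verification is required.

\section{Conclusions}

The sliding-window decoding theorems of~\cite{TRS} and the existence of
reverse-MDP codes for all parameters follow from linear algebra and the
rearrangement inequality. The proof gives explicit observable codes in
every characteristic, over extensions whose degree is polynomial in $n$
and $\delta$. These fields are still far too large for practical use,
and we have not tried to minimize them.

\end{document}
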